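\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{{\mathbb T^2}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\sX}{\mathscr X}
\newcommand{\ten}{\mathscr T}
\newcommand{\ee}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
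\DeclareMathOperator{\Div}{div}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title[Stochastic Ericksen-Leslie equation: a short proof]{A short proof of existence and uniqueness for the stochastic Ericksen-Leslie equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Bouard, Hocquet and Prohl showed that the simplified Ericksen-Leslie system on the two-dimensional torus, with an $H^1$-valued noise acting on the director, has for each datum of finite energy a unique global solution which is strong except at finitely many bubbling times. We give a short proof of this theorem. One contraction produces the local solution, directly in the energy space and on the given stochastic basis. The energy lost in a bubble is then computed by weak convergence. The proof needs no regularization of the data, no higher order estimates, no compactness of laws, no local energy inequality and no estimate of the pressure.
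\end{abstract}

\maketitle

{\small\textit{Mathematics Subject Classification ---} 60H15, 76A15, 35K55, 58E20}

\tableofcontents

\section{Introduction}

\subsection{Motivations}
Fix $T>0$ and let $\TT=\R^2/\mathbb Z^2$. A nematic liquid crystal subject to thermal noise can be described by a velocity $v:[0,T]\times\TT\to\R^2$, a pressure $\pi$ and a director $u:[0,T]\times\TT\to\R^3$ such that
\begin{equation}\label{SEL}\tag{SEL}
\left\{
\begin{aligned}
&\mathrm dv=\big(\Delta v-v\cdot\nabla v-\Div(\nabla u\odot\nabla u)-\nabla\pi\big)\dd t,&&\Div v=0,\\
&\mathrm du=\big(\Delta u+|\nabla u|^2u-v\cdot\nabla u\big)\dd t+u\times\circ\dd W,&&|u|=1.
\end{aligned}
\right.
\end{equation}
Here $(\nabla u\odot\nabla u)_{ij}=\partial_iu\cdot\partial_ju$, and $W$ is a Wiener process in $H^1(\TT;\R^3)$, into which the noise intensity has been absorbed. The energy $E=\frac12(|v|_{L^2}^2+|\nabla u|_{L^2}^2)$ is critical for the scaling of the system.

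For the harmonic map flow, Struwe \cite{St} constructed global solutions by restarting the flow whenever the energy concentrates. His theory was extended to \eqref{SEL} with $W=0$ by Lin, Lin and Wang \cite{LLW} and by Hong \cite{Hong}, and to the stochastic harmonic map flow by Hocquet \cite{Hoc}. The theorem for the full system is due to De Bouard, Hocquet and Prohl \cite{BHP}. They first solve the equation for smooth data. A bootstrap shows that these solutions live until the energy concentrates, and a local energy inequality, which involves the pressure, bounds the concentration time from below. They then pass to the limit with the theorems of Skorohod and Gy\"ongy-Krylov. For the finiteness of the number of singular times they refer to \cite{Hoc}.

Other results on stochastic versions of the system include local smooth solutions \cite{BHR} and, by Ginzburg-Landau approximation and compactness, local strong solutions for data in $H^1\times H^2$ \cite{BDR}, global martingale solutions \cite{DW}, and maximal strong solutions in dimension three with general Frank constants \cite{FGHHW}. None of these contains the theorem of \cite{BHP}, and we know of no other proof of it.

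The proof below works at the critical regularity throughout. Apart from Sobolev inequalities and standard stochastic calculus, it relies only on the $L^2$ theory of the linear stochastic heat equation.

Several of its ideas are borrowed. Time-weighted norms go back to Fujita and Kato \cite{FK}. For deterministic geometric flows with critical data, Koch and Lamm \cite{KL} and Wang \cite{Wa} combined such norms with the supremum norm of the map, and recovered the constraint after the fixed point. The stochastic convolution is estimated by the factorization method \cite{DKZ}. Uniqueness is proved one derivative below the energy, as by Li, Titi and Xin \cite{LTX} and in \cite{BHP}. The energy identity is that of \cite{BHP}. The localized interpolation inequality, its use in bounding $\Delta u$, and the counting of singular times by their cost in energy are Struwe's. Our contribution is a time-dependent truncation which lets the critical fixed point work with noise, and a continuation argument which uses only the global energy identity.

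\medskip
\noindent\textbf{Organization of the paper.}
The rest of this section contains the notation, the statements and an outline. Uniqueness is proved in Section \ref{sec:uniq} and local existence in Section \ref{sec:local}. Section \ref{sec:apriori} gives the a priori estimates, and Section \ref{sec:global} constructs the global solution.

\subsection{Notation}
The Sobolev spaces on $\TT$ carry the norms $|f|_{H^s}=|(1-\Delta)^{s/2}f|_{L^2}$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. We write $\mathbb H^s$ for the divergence-free fields in $H^s(\TT;\R^2)$, and $\mathscr P$ for the orthogonal projection onto them, which commutes with $\Delta$. The unknown $X=(v,u)$ is measured in the Hilbert spaces
\[
\cH^s:=\mathbb H^s\times H^{s+1}(\TT;\R^3),\qquad |X|_s^2:=|v|_{H^s}^2+|u|_{H^{s+1}}^2 .
\]
Thus $\cH^0$ is the energy space. For a compact interval $I$ we put
\[
\sX_I:=C(I;\cH^0)\cap L^2(I;\cH^1),
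\]
which is the space $\mathscr V^0_I\times\mathscr U^1_I$ of \cite{BHP}. To $X$ we associate the field $U:=(v,\nabla u)$, so that $E=\frac12|U|_{L^2}^2$, together with the tension and the trace-free stress
\[
\ten_u:=\Delta u+|\nabla u|^2u,\qquad \Sigma_u:=\nabla u\odot\nabla u-\tfrac12|\nabla u|^2\,\mathrm{id}.
\]
In the nonlinearity we give a separate name $z$ to the undifferentiated director:
\[
N(z,X):=\big(-\mathscr P\Div(v\otimes v+\nabla u\odot\nabla u),\ |\nabla u|^2z-v\cdot\nabla u\big).
\]
Unless stated otherwise, constants $C$ are universal and constants $C_\psi$ depend only on the noise. We set $\inf\emptyset=\infty$.

\subsection{Assumption on the noise and main results}
We fix a filtered probability space $(\Omega,\mathcal A,\PP,(\mathcal F_t)_{t\in[0,T]})$ with the usual conditions.

\begin{assumption}\label{ass}
We have $W=\sum_{l}\psi_l\mathbf B_l$, where the $\mathbf B_l$ are independent $(\mathcal F_t)$-Brownian motions in $\R^3$, and the real functions $\psi_l$ satisfy $\sum_l|\psi_l|_{H^1}^2<\infty$.
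\end{assumption}

This is the hypothesis $\psi\in\mathscr L_2(L^2,H^1)$ of \cite{BHP}, and it is in force throughout. Let
\[
F:=\sum\nolimits_l\psi_l^2,\qquad c_\psi:=\sum\nolimits_l|\nabla\psi_l|_{L^2}^2 .
\]
Since $H^1\subset L^8$, we have $F\in L^4$. For $z\in\R^3$ and the canonical basis $(\ee_i)$,
\begin{equation}\label{cross}
\sum\nolimits_i(z\times\ee_i)\times\ee_i=-2z,\qquad \sum\nolimits_i|z\times\ee_i|^2=2|z|^2 .
\end{equation}
By the first identity, the It\^o form of \eqref{SEL} is
\begin{equation}\label{ito}
\mathrm dX=\big(\Delta X+N(u,X)-(0,Fu)\big)\dd t+(0,u\times\mathrm dW).
\end{equation}

\begin{definition}\label{def:sol}
A \emph{solution} is a progressively measurable process $X=(v,u)$ with paths in $C([0,T];\cH^{-1})\cap L^2(0,T;\cH^0)$, such that $|u|=1$ a.e.,
\begin{equation}\label{drift}
\E\int_0^T\big(|v\cdot\nabla v|_{H^{-2}}^2+|\Sigma_u|_{H^{-1}}^2+|\ten_u|_{H^{-1}}^2\big)\dd t<\infty,
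\end{equation}
and the integrated form of \eqref{ito} holds in $\cH^{-2}$.
\end{definition}

\begin{definition}
Let $\sigma\le\tau\le T$ be stopping times. A \emph{strong solution on $[\sigma,\tau]$} is an adapted process with paths in $\sX_{[\sigma,\tau]}$ which satisfies $|u|=1$ and \eqref{ito} on this interval. For a strong solution on $[\sigma,\tau)$, the paths are required to lie in $\sX_I$ for each compact interval $I\subset[\sigma,\tau)$.
\end{definition}

The first statement is a local form of the uniqueness criterion of \cite{BHP}.

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let $\sigma\le\tau\le T$ be stopping times. Let $X,X'$ be adapted processes, continuous in $\cH^{-2}$, which satisfy \eqref{ito} and $|u|=|u'|=1$ on $[\sigma,\tau]$. Suppose that, almost surely, $|U|_{L^4}^4+|U'|_{L^4}^4$ is integrable on a right neighbourhood of every point of $[\sigma,\tau)$. If $X(\sigma)=X'(\sigma)$, then $X=X'$ on $[\sigma,\tau]$.
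\end{theorem}

The second is the main theorem, \cite[Theorem 1.2]{BHP}.

\begin{theorem}[Existence and uniqueness of strong solutions]\label{thm:main}
Let $X_0=(v_0,u_0)\in\cH^0$ with $|u_0|=1$ a.e. There exist a solution $X$ with $X(0)=X_0$, an a.s.\ finite random integer $J$, and stopping times $0=\tau_0<\tau_1<\dots<\tau_J=T$ (we set $\tau_j=T$ for $j>J$) with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $X$ is a strong solution on each $[\tau_j,\tau_{j+1})$. Locally on this interval it has moments of all orders: there are stopping times $\zeta_{j,k}\nearrow\tau_{j+1}$ such that the norm of $X$ in $\sX_{[\tau_j,\zeta_{j,k}]}$ belongs to $L^m(\Omega)$ for all $k$ and all $m<\infty$.
\item\label{P2} $X(\tau_{j+1})\in L^2(\Omega;\cH^0)$, and $X(\sigma_k)\to X(\tau_{j+1})$ weakly in $L^2(\Omega;\cH^0)$ whenever the stopping times $\sigma_k$ increase a.s.\ to $\tau_{j+1}$.
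\item\label{P3} Almost surely on $\{\tau_{j+1}<T\}$,
\[
\inf_{\rho>0}\ \limsup_{t\nearrow\tau_{j+1}}\ \sup_{x\in\TT}\int_{B(x,\rho)}\big(|v(t,y)|^2+|\nabla u(t,y)|^2\big)\dd y>0 .
\]
\item\label{P4} The solution $X$, the integer $J$ and the times $\tau_j$ are uniquely determined by \ref{P1}--\ref{P3}.
\end{enumerate}
\end{theorem}

The proof gives slightly more. The quantity in \ref{P3} is at least a universal constant $\varepsilon_1>0$, even if $|v|^2$ is omitted. The variable $\sup_{[0,T]}E$ has moments of all orders, and
\begin{equation}\label{EJ}
\E[J]\le1+2\varepsilon_1^{-1}\big(E(0)+c_\psi T\big).
\end{equation}

\begin{remark}
Two points in the formulation of \cite{BHP} have been made precise.

(a) The local moments in \ref{P1} are taken up to concentration times, defined in \eqref{zeta}. This is also the sense in which they are obtained in \cite{BHP}.

(b) In \cite[Definition 1.1]{BHP}, condition \eqref{drift} is written with $\nabla u\odot\nabla u$ in place of $\Sigma_u$. The difference is a multiple of the identity, which belongs to the pressure and disappears from \eqref{ito}. For the full tensor, \ref{P1} gives the bound on every $[\tau_j,\zeta_{j,k}]$, even with $L^2$ in place of $H^{-1}$. The argument of \cite{BHP} likewise verifies it only up to concentration times. Across the singular times we prove it for $\Sigma_u$, and we make no claim about the trace part.
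\end{remark}

\subsection{Strategy of the proof of Theorem \ref{thm:main}}
There are three steps.

\step{Step 1: a critical fixed point.}
Inside the nonlinearity we project $X(t)$ onto the ball of radius $\delta t^{-1/4}$ in $\cH^{1/2}$, and $z$ onto the unit ball of $\R^3$. For small $\delta$ and on a short time interval, the Duhamel map becomes a contraction, whatever the size of the datum. The noise is a lower order term, because the stochastic convolution is continuous in $H^{3/2}$. The fixed point satisfies $t^{1/4}|X(t)|_{1/2}\to0$ as $t\to0$, so the truncation is inactive up to a positive stopping time.

\step{Step 2: continuation.}
While $\nabla u$ does not concentrate, the energy identity bounds $u$ in $L^2_tH^2_x$, and $X$ stays strongly continuous in $\cH^0$. Step 1 accepts any datum in $\cH^0$, so the solution can be continued without any gain of regularity. Hence it can only stop by concentrating.

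\step{Step 3: the cost of a bubble.}
At the maximal time $\tau$, the field $U(t)$ converges weakly and its norm converges. The loss of energy is therefore $\lim_{t\nearrow\tau}\frac12|U(t)-U(\tau)|_{L^2}^2$. The single function $U(\tau)$ does not concentrate, whereas $U(t)$ does, so this limit is at least $\varepsilon_1/2$.

\section{Proof of uniqueness}\label{sec:uniq}

\subsection{Interpolation inequalities and linear theory}
On the unit square $Q$ we have Ladyzhenskaya's inequality (see \cite[Chapter II]{LSU}):
\begin{equation}\label{lady}
\int_Q|\phi|^4\le\mu\int_Q|\phi|^2\int_Q\big(|\nabla\phi|^2+|\phi|^2\big),\qquad\phi\in H^1(Q;\R^d).
\end{equation}
For an integer $k\ge1$, set $[\phi]_k:=\sup_{x\in\TT}|\phi|_{L^2(B(x,1/k))}$. Rescaling \eqref{lady} to the $k^2$ squares of side $1/k$ that tile $\TT$, and summing, gives Struwe's inequality
\begin{equation}\label{struwe}
|\phi|_{L^4}^4\le\mu\,[\phi]_k^2\,\big(|\nabla\phi|_{L^2}^2+k^2|\phi|_{L^2}^2\big).
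\end{equation}
The norms $[\cdot]_k$ are bounded by $|\cdot|_{L^2}$, and $[\phi]_k$ decreases to $0$ for each $\phi\in L^2$. By Dini's theorem,
\begin{equation}\label{dini}
[\phi]_k\to0\quad\text{as $k\to\infty$, uniformly on compact subsets of }L^2 .
\end{equation}
We also use the embedding $H^{1/2}\subset L^4$ and interpolation, in the form
\begin{equation}\label{interp}
|U|_{L^4}\le C|X|_{1/2},\qquad |X|_{1/2}^2\le|X|_0|X|_1 .
\end{equation}

The only result on stochastic PDEs that we take for granted is the following.

\begin{proposition}\label{pro:lin}
Let $s\in\R$ and let $\sigma\le\tau$ be bounded stopping times. Let $Y$ be a continuous adapted distribution-valued process such that
\[
\mathrm dY=(\Delta Y+n)\dd t+\sum\nolimits_kG_k\dd B_k\quad\text{on }[\sigma,\tau],
\]
where the $B_k$ are independent real Brownian motions and $n,G_k$ are progressively measurable. Assume that a.s.\ $Y(\sigma)\in H^s$ and $\int_\sigma^\tau(|n|_{H^{s-1}}^2+\sum_k|G_k|_{H^s}^2)\dd t<\infty$. Then a.s.\ $Y\in C([\sigma,\tau];H^s)\cap L^2(\sigma,\tau;H^{s+1})$, and
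\[
\mathrm d|Y|_{H^s}^2=\Big(2\langle\Delta Y+n,Y\rangle_{H^s}+\sum\nolimits_k|G_k|_{H^s}^2\Big)\dd t+2\sum\nolimits_k\langle G_k,Y\rangle_{H^s}\dd B_k .
\]
\end{proposition}

Up to localization, this is \cite[Theorems 4.2.4 and 4.2.5]{PR} for the triple $H^{s+1}\subset H^s\subset H^{s-1}$. Each Fourier coefficient of $Y$ solves a linear SDE, so the distributional, variational and mild solutions of this equation coincide.

\subsection{Proof of Theorem \ref{thm:uniq}}
Write $Y=(g,f):=X-X'$ and $m:=|U|+|U'|$. Define the stopping times
\[
\theta:=\inf\{t\in[\sigma,\tau]:Y(t)\ne0\}\wedge\tau,\qquad
\theta':=\inf\Big\{t\in[\theta,\tau]:\int_\theta^t|m|_{L^4}^4\dd s\ge1\Big\}\wedge\tau .
\]
Then $Y(\theta)=0$ by continuity, and $\theta'>\theta$ on $\{\theta<\tau\}$ by hypothesis. It therefore suffices to show that $Y=0$ on $[\theta,\theta']$.

On this interval $N(u,X)$ and $N(u',X')$ are square integrable in $\cH^{-1}$. So Proposition \ref{pro:lin} applies to $g$ with $s=-1$ and to $f$ with $s=0$. The noise drops out: the martingale vanishes because $f\cdot(f\times\ee_i)=0$, and by \eqref{cross} the It\^o term cancels the contribution of $-Ff$. We are left with
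\[
\frac12\frac{\mathrm d}{\mathrm dt}|Y|_{-1}^2+|Y|_0^2=|Y|_{-1}^2+I,\qquad I:=\langle N(u,X)-N(u',X'),Y\rangle_{\cH^{-1}} .
\]
Let $\phi:=(\nabla(1-\Delta)^{-1}g,f)$. Then $|\phi|_{L^2}\le|Y|_{-1}$ and $|\phi|_{H^1}\le|Y|_0$, so \eqref{lady} gives $|\phi|_{L^4}^2\le C|Y|_{-1}|Y|_0$. Also $|U-U'|_{L^2}\le|Y|_0$. Integrating by parts in the first component of $I$ and using $|u|=|u'|=1$ in the second, we find
\begin{align*}
I&\le C\int_\TT\big(m\,|U-U'|\,|\phi|+m^2|\phi|^2\big)\dd x\\
&\le\tfrac12|Y|_0^2+C|m|_{L^4}^2|\phi|_{L^4}^2
\ \le\ |Y|_0^2+C|m|_{L^4}^4|Y|_{-1}^2 .
\end{align*}
Gronwall's lemma, applied to each path, shows that $Y=0$ on $[\theta,\theta']$. \qed

\section{Local solvability}\label{sec:local}

\begin{theorem}\label{thm:local}
Let $\sigma\le T$ be a stopping time, and let $X_\sigma=(v_\sigma,u_\sigma)\in L^{12}(\Omega;\cH^0)$ be $\mathcal F_\sigma$-measurable with $|u_\sigma|=1$. There exist a stopping time $\sigma'\in[\sigma,T]$, with $\sigma'>\sigma$ on $\{\sigma<T\}$, and a strong solution on $[\sigma,\sigma']$ starting from $X_\sigma$.
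\end{theorem}

\subsection{Product and smoothing bounds}
If $|z|,|z'|\le1$ a.e., H\"older's inequality and \eqref{interp} give
\begin{align}
|N(z,X)|_{-1}&\le C|X|_{1/2}^2,\label{N1}\\
|N(z,X)-N(z',X')|_{-1}&\le C\big(|X|_{1/2}+|X'|_{1/2}\big)|X-X'|_{1/2}+C|X|_{1/2}^2|z-z'|_{L^\infty}.\label{N2}
\end{align}
For the noise coefficients we have
\begin{align}
|Fu|_{L^2}^2+\sum\nolimits_l|\psi_lu|_{H^{3/4}}^2&\le C_\psi|u|_{H^1}^2,\label{G1}\\
\sum\nolimits_l|\psi_lu|_{H^1}^2&\le C_\psi\big(|u|_{L^\infty}^2+|\nabla u|_{L^4}^2\big).\label{G2}
\end{align}
Both follow from the Leibniz rule and $H^1\subset L^8$. For \eqref{G1}, this shows that the product maps $H^1\times H^1$ into $W^{1,8/5}$, which embeds in $H^{3/4}$.

By \eqref{N1}, \eqref{G1} and \eqref{G2}, Proposition \ref{pro:lin} has the following consequence (take $s=0$ for $v$ and $s=1$ for $u$).

\begin{corollary}\label{cor:reg}
Let $X$ be adapted, continuous in $\cH^{-2}$, and satisfy \eqref{ito} on $[\sigma,\tau]$, with $N(u,X)$ replaced by any progressively measurable term whose $\cH^{-1}$ norm is at most $C|X|_{1/2}^2$. Suppose that a.s.\ $X(\sigma)\in\cH^0$, $u$ is bounded, and $X\in L^4(\sigma,\tau;\cH^{1/2})$. Then a.s.\ $X\in\sX_{[\sigma,\tau]}$.
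\end{corollary}

The heat semigroup $S(t)=e^{t\Delta}$ is a contraction on $L^\infty$. For $0<t\le1$ and $0\le s-r\le2$, Fourier series show that
\begin{equation}\label{heat}
|S(t)f|_{H^s}\le Ct^{-(s-r)/2}|f|_{H^r},\qquad|S(t)f|_{L^\infty}\le Ct^{-1/2}|f|_{L^2}.
\end{equation}
Fix $h\in(0,1]$. Let $\cK$ be the Banach space of paths $X\in C([0,h];\cH^0)\cap C((0,h];\cH^{1/2})$ such that $t^{1/4}|X(t)|_{1/2}\to0$ as $t\to0$ and
\[
\|X\|:=\sup_{0<t\le h}\big(|X(t)|_0+|u(t)|_{L^\infty}+t^{1/4}|X(t)|_{1/2}\big)<\infty .
\]

\begin{lemma}\label{lem:det}
\begin{enumerate}[label=(\roman*)]
\item If $X_0\in\cH^0$ and $|u_0|\le1$, then $S(\cdot)X_0$ belongs to $\cK$ and to $L^4(0,h;\cH^{1/2})$, and $\|S(\cdot)X_0\|\le1+C|X_0|_0$.
\item Let $n:(0,h]\to\cH^{-1}$ be measurable. Suppose that $t^{1/2}|n(t)|_{-1}$ is bounded and tends to $0$ with $t$. Then $S*n:=\int_0^\cdot S(\cdot-s)n(s)\dd s$ belongs to $\cK$, and $\|S*n\|\le C\sup_tt^{1/2}|n(t)|_{-1}$.
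\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound follows from \eqref{heat}, and the limit at $t=0$ from the density of $\cH^{1/2}$ in $\cH^0$. Moreover $S(\cdot)X_0\in\sX_{[0,h]}\subset L^4(0,h;\cH^{1/2})$ by \eqref{interp}.

(ii) The bound follows from \eqref{heat}, because
\[
\int_0^t\big((t-s)^{-1/2}+t^{1/4}(t-s)^{-3/4}\big)s^{-1/2}\dd s
\]
is finite and independent of $t$. The same bound on $[0,h']$, with $h'\to0$, gives the required behaviour at $t=0$. On compact subsets of $(0,h]$, the path $S*n$ is the uniform limit in $\cH^{1/2}$ of the continuous paths $t\mapsto\int_0^{t-\epsilon}S(t-s)n(s)\dd s$.
\end{proof}

\subsection{A stochastic parabolic estimate}

\begin{lemma}\label{lem:sto}
Let $u$ be a continuous adapted $H^1$-valued process, and suppose that $A:=\E[\sup_{[0,h]}|u|_{H^1}^{12}]^{1/12}$ is finite. Then
\[
Z_u(t):=-\int_0^tS(t-s)\big(Fu(s)\big)\dd s+\int_0^tS(t-s)\big(u(s)\times\mathrm dW(s)\big)
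\]
has continuous paths in $H^{3/2}$, and $\E[\sup_{[0,h]}|Z_u|_{H^{3/2}}^{12}]^{1/12}\le C_\psi h^{1/8}A$.
\end{lemma}

\begin{proof}
By \eqref{G1} and \eqref{heat}, the first integral is continuous in $H^{3/2}$, with norm at most $C_\psi h^{1/4}\sup|u|_{H^1}$. Let $\alpha=1/10$. By the stochastic Fubini theorem (see \cite{DKZ} or \cite[Section 5.3]{DPZ}), the second integral equals
\[
\frac{\sin\pi\alpha}{\pi}\int_0^t(t-r)^{\alpha-1}S(t-r)V(r)\dd r,\quad
V(r):=\int_0^r(r-s)^{-\alpha}S(r-s)\big(u\times\mathrm dW(s)\big).
\]
Since $\alpha>1/12$, H\"older's inequality shows that this expression is continuous in $H^{3/2}$, with norm at most $Ch^{\alpha-1/12}\|V\|_{L^{12}(0,h;H^{3/2})}$. The Burkholder-Davis-Gundy inequality, \eqref{G1} and \eqref{heat} give
\[
\E\big[|V(r)|_{H^{3/2}}^{12}\big]^{1/12}\le C_\psi A\Big(\int_0^r(r-s)^{-\frac15-\frac34}\dd s\Big)^{1/2}\le C_\psi Ah^{1/40}.
\]
The lemma follows, because $\alpha+1/40=1/8$.
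\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Prolong the $\mathbf B_l$ beyond $T$ by independent Brownian motions on a product space. Up to null sets the filtration is unchanged before $T$, so a continuous adapted process stopped at $T$ still lives on the original basis. Now pass to the filtration $(\mathcal F_{\sigma+t})$ and the Wiener process $W(\sigma+t)-W(\sigma)$, and write $X_0$ for the datum. It suffices to find a strong solution on $[0,\kappa]$ for some stopping time $\kappa>0$, and then to take $\sigma':=(\sigma+\kappa)\wedge T$.

\step{Step 1: the truncated equation.}
Let $\delta\in(0,1]$. Denote by $\Pi$ the projection of $\R^3$ onto its closed unit ball, and by $R_t$ the projection of the Hilbert space $\cH^{1/2}$ onto its closed ball of radius $\delta t^{-1/4}$. Both maps are $1$-Lipschitz. Set
\[
N_t(X):=N(\Pi u,R_tX).
\]
By \eqref{N1} and \eqref{N2},
\begin{align}
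|N_t(X)|_{-1}&\le C\min\big(\delta t^{-1/4},|X|_{1/2}\big)\,|X|_{1/2},\label{Nt}\\
t^{1/2}|N_t(X)-N_t(X')|_{-1}&\le C\delta\big(t^{1/4}|X-X'|_{1/2}+|u-u'|_{L^\infty}\big).\notag
\end{align}
Let $\mathfrak X$ be the Banach space of adapted $\cH^0$-valued processes with paths in $\cK$ and finite norm $\E[\|X\|^{12}]^{1/12}$. Here $\|X\|$ is measurable, since $\|\cdot\|$ is lower semicontinuous on $C([0,h];\cH^0)$. Define
\[
\Gamma X:=S(\cdot)X_0+S*N_\cdot(X)+(0,Z_u).
\]
By Lemmas \ref{lem:det} and \ref{lem:sto} and the embedding $H^{3/2}\subset L^\infty$, the map $\Gamma$ sends $\mathfrak X$ to itself, with Lipschitz constant at most $C\delta+C_\psi h^{1/8}$. For small $\delta$ and $h$ it has a fixed point $X$.

\step{Step 2: the fixed point lies in $\sX_{[0,h]}$.}
Fix a path, and put
\[
a(t):=|X(t)|_{1/2},\qquad b(t):=|S(t)X_0|_{1/2}+|Z_u(t)|_{H^{3/2}} .
\]
We know that $b\in L^4(0,h)$ and that $a(t)\le\|X\|t^{-1/4}$. By \eqref{heat} and \eqref{Nt}, we have $a\le b+Ka$, where
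\[
Ka(t):=C\delta\int_0^t(t-s)^{-3/4}s^{-1/4}a(s)\dd s=C\delta\int_0^1(1-r)^{-3/4}r^{-1/4}a(rt)\dd r .
\]
We may assume that $\delta$ was chosen so that $C\delta\int_0^1(1-r)^{-3/4}r^{-1/2}\dd r\le\frac12$. The dilation $a\mapsto a(r\,\cdot)$ has norm at most $r^{-1/4}$ on $L^4(0,h)$, and it multiplies the function $t^{-1/4}$ by $r^{-1/4}$. Hence the positive operator $K$ has norm at most $\frac12$ on $L^4(0,h)$, and $K^na(t)\le2^{-n}\|X\|t^{-1/4}\to0$. Iterating $a\le b+Ka$, we obtain
\[
a\le\sum\nolimits_{n\ge0}K^nb\in L^4(0,h).
\]
Corollary \ref{cor:reg} now shows that $X\in\sX_{[0,h]}$ a.s.

\step{Step 3: removal of the truncations.}
By the definition of $\cK$, the stopping time
\[
\kappa:=\inf\{t\in(0,h]:t^{1/4}|X(t)|_{1/2}\ge\delta\}\wedge h
\]
is positive, and $R_tX(t)=X(t)$ on $(0,\kappa]$. It remains to prove that $q:=|u|^2-1$ vanishes on $[0,\kappa]$, for then $\Pi u=u$ as well.

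By Step 2, $u$ is an It\^o process in $L^2$. Apply It\^o's formula to $\langle\varphi u,u\rangle$, with $\varphi$ in a countable dense set of smooth functions. As in Section \ref{sec:uniq}, the noise drops out by \eqref{cross}. Since $\Delta q=2u\cdot\Delta u+2|\nabla u|^2$, we obtain on $[0,\kappa]$
\[
\partial_tq=\Delta q-v\cdot\nabla q+2(u\cdot\Pi u-1)|\nabla u|^2,\qquad q(0)=0 .
\]
All terms are square integrable in $(t,x)$, because $u$ is bounded and $X\in\sX_{[0,h]}$. Since $u\cdot\Pi u=\min(|u|^2,|u|)$, we have $|u\cdot\Pi u-1|\le|q|$. Testing with $q$, and using $\Div v=0$ and \eqref{lady}, we get
\[
\frac12\frac{\mathrm d}{\mathrm dt}|q|_{L^2}^2+|\nabla q|_{L^2}^2\le2|\nabla u|_{L^4}^2|q|_{L^4}^2\le|q|_{H^1}^2+C|\nabla u|_{L^4}^4|q|_{L^2}^2 .
\]
Gronwall's lemma gives $q=0$. \qed

\section{A priori estimates}\label{sec:apriori}

If $u\in H^2$ and $|u|=1$, then $u\cdot\partial_ju=0$ and $u\cdot\Delta u=-|\nabla u|^2$. This yields the classical pointwise identities
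\begin{equation}\label{geom}
\ten_u\cdot\Delta u=|\ten_u|^2=|\Delta u|^2-|\nabla u|^4,\qquad(\Div\Sigma_u)_j=\partial_ju\cdot\Delta u=\partial_ju\cdot\ten_u .
\end{equation}
We denote the dissipation by $D:=|\nabla v|_{L^2}^2+|\ten_u|_{L^2}^2$.

\subsection{Global estimates}

\begin{proposition}\label{pro:energy}
A strong solution on $[\sigma,\tau]$ satisfies
\begin{equation}\label{energy}
E(t)+\int_\sigma^tD\dd s=E(\sigma)+c_\psi(t-\sigma)+M(t),\qquad t\in[\sigma,\tau],
\end{equation}
where $M$ is a continuous local martingale with $M(\sigma)=0$ and $\mathrm d\langle M\rangle\le2c_\psi E\dd t$. For every $m\ge1$, the variable $\cE:=\sup_{[\sigma,\tau]}E+\int_\sigma^\tau D\dd s$ satisfies
\begin{equation}\label{moments}
\E[\cE^m]\le C(m,T,c_\psi)\big(1+\E[E(\sigma)^m]\big).
\end{equation}
The bound \eqref{moments} holds for any nonnegative processes $E,D$ which satisfy \eqref{energy} with ``$\le$'' in place of ``$=$'', for some $M$ as above.
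\end{proposition}

\begin{proof}
By \eqref{interp}, \eqref{N1}, \eqref{G1} and \eqref{G2}, Proposition \ref{pro:lin} applies to $U$ with $s=0$. By \eqref{geom}, the drifts of $v$ and of $\nabla u$ contribute to $\mathrm dE$ the terms
\[
-|\nabla v|_{L^2}^2-\langle v\cdot\nabla u,\Delta u\rangle
\quad\text{and}\quad
-|\ten_u|_{L^2}^2+\langle v\cdot\nabla u,\Delta u\rangle-\int_\TT F|\nabla u|^2 ,
\]
respectively. By \eqref{cross} and $u\cdot\partial_ju=0$, the It\^o term is
\[
\sum\nolimits_l|\nabla(\psi_lu)|_{L^2}^2=c_\psi+\int_\TT F|\nabla u|^2 .
\]
These three contributions add up to $c_\psi-D$. The martingale part is
\[
\mathrm dM=\sum_l\Big(\int_\TT\sum_j\partial_j\psi_l\;\partial_ju\times u\dd x\Big)\cdot\mathrm d\mathbf B_l ,
\]
and the bound on its bracket is the Cauchy-Schwarz inequality.

Put $A:=E(\sigma)+c_\psi T$ and $M^*:=\sup|M|$. The inequality ``$\le$'' in \eqref{energy} gives $\cE\le2(A+M^*)$ and $\langle M\rangle\le2c_\psi T(A+M^*)$. By the Burkholder-Davis-Gundy and Young inequalities, with constants depending on $m$, $T$ and $c_\psi$,
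\[
\E[(M^*)^m]\le C\,\E[(A+M^*)^{m/2}]\le C'\big(1+\E[A^m]\big)+\tfrac12\E[(M^*)^m].
\]
We apply this up to the first time $|M|$ reaches $n$, absorb the last term, and let $n\to\infty$.
\end{proof}

The energy and the dissipation also control the drift.

\begin{lemma}\label{lem:drift}
If $X\in\cH^1$ and $|u|=1$, then
\[
|\Delta v|_{H^{-2}}^2+|v\cdot\nabla v|_{H^{-2}}^2+|\Sigma_u|_{H^{-1}}^2+|\ten_u|_{H^{-1}}^2+|v\cdot\nabla u|_{H^{-1}}^2\le C(1+E)(E+D).
\]
\end{lemma}

\begin{proof}
The first and fourth terms are clear. For the second we use $L^1\subset H^{-2}$, and for the fifth we write $v\cdot\nabla u=\sum_j\partial_j(v^ju)$. For the third, note that a symmetric trace-free $2\times2$ matrix $A$ satisfies $|A\xi|^2=\frac12|A|^2|\xi|^2$ for $\xi\in\R^2$. Applying this to the nonzero Fourier modes of $\Sigma_u$, and using \eqref{geom}, we get
\[
|\Sigma_u|_{H^{-1}}\le C\big(|\Sigma_u|_{L^1}+|\Div\Sigma_u|_{H^{-2}}\big)\le C\big(E+|\nabla u|_{L^2}|\ten_u|_{L^2}\big).\qedhere
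\]
\end{proof}

\subsection{Estimate in the absence of concentration}
Set $\varepsilon_1:=1/(2\mu)$. Suppose that $u\in H^2$, $|u|=1$ and $[\nabla u]_k^2\le\varepsilon_1$. Since $|\nabla^2u|_{L^2}=|\Delta u|_{L^2}$, we deduce from \eqref{geom} and \eqref{struwe} that
\[
|\Delta u|_{L^2}^2=|\ten_u|_{L^2}^2+|\nabla u|_{L^4}^4\le D+\tfrac12\big(|\Delta u|_{L^2}^2+k^2|\nabla u|_{L^2}^2\big).
\]
Therefore
\begin{equation}\label{H2}
[\nabla u]_k^2\le\varepsilon_1\quad\Longrightarrow\quad|\Delta u|_{L^2}^2\le2D+2k^2E .
\end{equation}

\section{Construction of the global solution}\label{sec:global}

\subsection{The bubbling time}

\begin{proposition}\label{pro:bubble}
Let $\sigma$ and $X_\sigma$ be as in Theorem \ref{thm:local}, and assume that $|X_\sigma|_0$ has moments of all orders. There exist a stopping time $\tau\in[\sigma,T]$, with $\tau>\sigma$ on $\{\sigma<T\}$, and a strong solution $X$ on $[\sigma,\tau)$ starting from $X_\sigma$, with the following properties.
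\begin{enumerate}[label=(\roman*)]
\item\label{b1} $X$ extends to $[\sigma,\tau]$ as a process which is weakly continuous in $\cH^0$ and continuous in $\cH^{-1}$. On this closed interval $|u|=1$, equation \eqref{ito} holds in $\cH^{-2}$, and $\sup E$ has moments of all orders.
\item\label{b2} The stopping times
\begin{equation}\label{zeta}
\zeta_k:=\inf\big\{t\in[\sigma,\tau):[\nabla u(t)]_k^2\ge\varepsilon_1\big\}\wedge\tau
\end{equation}
increase to $\tau$, and the norm of $X$ in $\sX_{[\sigma,\zeta_k]}$ has moments of all orders.
\item\label{b3} On $\{\tau<T\}$ we have $\zeta_k<\tau$ and $[\nabla u(\zeta_k)]_k^2\ge\varepsilon_1$ for every $k$.
\item\label{b4} On $\{\sigma<T\}$ the limit $E(\tau-)$ exists, and $E(\tau)\le E(\tau-)-\frac{\varepsilon_1}2\mathbf 1_{\{\tau<T\}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: the maximal solution.}
Let $\cS$ be the set of stopping times $\theta\in[\sigma,T]$ for which there is a strong solution on $[\sigma,\theta]$ starting from $X_\sigma$. By Theorem \ref{thm:uniq} and \eqref{interp}, two such solutions $X^1,X^2$ agree up to $\theta_1\wedge\theta_2$. Hence
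\[
X^1(\cdot\wedge\theta_1)+X^2(\cdot\wedge\theta_2)-X^1(\cdot\wedge\theta_1\wedge\theta_2)
\]
is a strong solution up to $\theta_1\vee\theta_2$, and $\cS$ is stable under maxima. Its essential supremum $\tau$ is thus the a.s.\ limit of a nondecreasing sequence $\theta_n\in\cS$. The corresponding solutions define $X$ on $[\sigma,\tau)$.

If $\theta\in\cS$, then $X(\theta)\in L^{12}(\Omega;\cH^0)$, by \eqref{moments} and the identity $|X|_0^2=1+2E$. So Theorem \ref{thm:local} continues the solution past $\theta$. This proves that
\begin{equation}\label{strict}
\theta<\tau\quad\text{a.s.\ on }\{\theta<T\},\qquad\text{for every }\theta\in\cS .
\end{equation}
In particular this holds for $\theta=\sigma$.

\step{Step 2: the value at $\tau$.}
Apply \eqref{moments} on $[\sigma,\theta_n]$ and let $n\to\infty$. This shows that $\cE:=\sup_{[\sigma,\tau)}E+\int_\sigma^\tau D\dd s$ has moments of all orders. By Lemma \ref{lem:drift}, the drift in \eqref{ito} belongs to $L^2(\sigma,\tau;\cH^{-2})$. The noise coefficients are bounded in $\ell^2(L^2)$, since $|u|=1$. Thus the integrated form of \eqref{ito} extends $X$ to $[\sigma,\tau]$, continuously in $\cH^{-2}$.

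Each path is bounded in $\cH^0$. It is therefore weakly continuous in $\cH^0$ and strongly continuous in $\cH^{-1}$, which also gives $|u(\tau)|=1$. This proves \ref{b1}.

\step{Step 3: concentration.}
The process $\nabla u$ is continuous in $L^2$ on $[\sigma,\tau)$. Hence the $\zeta_k$ are stopping times, and they increase to $\tau$ by \eqref{dini}. By \eqref{H2},
\[
\int_\sigma^{\zeta_k}|\Delta u|_{L^2}^2\dd t\le2(1+k^2T)\,\cE .
\]
So the norm of $X$ in $L^\infty(\sigma,\zeta_k;\cH^0)\cap L^2(\sigma,\zeta_k;\cH^1)$ has moments of all orders. By \eqref{interp} and Corollary \ref{cor:reg}, $X$ is strongly continuous in $\cH^0$ on the \emph{closed} interval $[\sigma,\zeta_k]$. This proves \ref{b2}, and it shows that $\zeta_k\in\cS$. Now \eqref{strict} gives $\zeta_k<\tau$ on $\{\tau<T\}$, and \ref{b3} follows by continuity.

\step{Step 4: loss of energy.}
Since $\langle M\rangle\le2c_\psi T\cE$, the martingale in \eqref{energy} converges as $t\nearrow\tau$. Hence $E(\tau-)$ exists. Since $U(t)\to U(\tau)$ weakly in $L^2$, expanding the square gives
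\[
\lim_{t\nearrow\tau}|U(t)-U(\tau)|_{L^2}^2=2\big(E(\tau-)-E(\tau)\big).
\]
In particular $E(\tau)\le E(\tau-)$. On $\{\tau<T\}$, property \ref{b3} and the triangle inequality yield
\[
\sqrt{\varepsilon_1}\le[\nabla u(\zeta_k)]_k\le|U(\zeta_k)-U(\tau)|_{L^2}+[\nabla u(\tau)]_k .
\]
The last term tends to $0$ as $k\to\infty$, and \ref{b4} follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
We now iterate the previous construction.

\step{Step 1: there are finitely many singular times.}
Start from $\tau_0=0$ and $X_0$. Given $\tau_j$ and $X(\tau_j)$, Proposition \ref{pro:bubble} provides a time $\tau_{j+1}$, an extension of $X$ to $[\tau_j,\tau_{j+1}]$, and concentration times $\zeta_{j,k}$. By \ref{b1}, $X(\tau_{j+1})$ is again an admissible datum.

Add the identities \eqref{energy} on the successive intervals, and use \ref{b4} at their endpoints. For $t\le\tau_n$ this gives
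\begin{equation}\label{total}
E(t)+\int_0^tD\dd s+\frac{\varepsilon_1}2\sum_{j=1}^n\mathbf 1_{\{\tau_j\le t,\ \tau_j<T\}}\le E(0)+c_\psi t+M(t),
\end{equation}
where $M$ is a continuous local martingale with $M(0)=0$ and $\mathrm d\langle M\rangle\le2c_\psi E\dd t$. By the last assertion of Proposition \ref{pro:energy}, the bound \eqref{moments} holds on $[0,\tau_n]$, uniformly in $n$. In particular $\E[M(\tau_n)]=0$. Taking expectations in \eqref{total} at $t=\tau_n$, we get
\[
\frac{\varepsilon_1}2\sum_{j=1}^n\PP(\tau_j<T)\le E(0)+c_\psi T .
\]
Hence $J:=1+\#\{j\ge1:\tau_j<T\}$ satisfies \eqref{EJ}, and is a.s.\ finite. The process $X$ is thus defined on all of $[0,T]$, and by monotone convergence
\begin{equation}\label{global}
\sup_{[0,T]}E+\int_0^TD\dd t\in L^m(\Omega)\qquad\text{for every }m<\infty .
\end{equation}

\step{Step 2: properties \ref{P1}--\ref{P3}.}
Lemma \ref{lem:drift} and \eqref{global} give \eqref{drift}. Together with \ref{b1}, this shows that $X$ is a solution. Property \ref{P1} follows from \ref{b2}. The paths of $X$ are weakly continuous in $\cH^0$, so \ref{P2} follows from \eqref{global} by dominated convergence. On $\{\tau_{j+1}<T\}$, the times $\zeta_{j,k}$ tend to $\tau_{j+1}$ strictly from below, and by \ref{b3}
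\[
\sup_{x\in\TT}\int_{B(x,\rho)}|\nabla u(\zeta_{j,k},y)|^2\dd y\ge\varepsilon_1\qquad\text{whenever }k\ge1/\rho .
\]
This proves \ref{P3}.

\step{Step 3: property \ref{P4}.}
Let $X'$ be another solution with the same datum, satisfying \ref{P1}--\ref{P3} with times $\tau_0',\dots,\tau'_{J'}$. Each $t<T$ lies in some intersection $[\tau_j,\tau_{j+1})\cap[\tau'_i,\tau'_{i+1})$. By \ref{P1} and \eqref{interp}, Theorem \ref{thm:uniq} applies on $[0,T]$, so $X'=X$.

Finally, by \ref{P1} the path is continuous in $\cH^0$ at every point of $(0,T)$ other than $\tau_1,\dots,\tau_{J-1}$. By \ref{P3} and \eqref{dini}, it is discontinuous at each of these points. The same description applies to $\tau'_1,\dots,\tau'_{J'-1}$. Hence $J'=J$ and $\tau_j'=\tau_j$ for all $j$. \qed

\begin{thebibliography}{99}

\bibitem{BDR} Z.~Brze\'zniak, G.~Deugou\'e and P.~A.~Razafimandimby, \emph{On strong solution to the 2D stochastic Ericksen-Leslie system: a Ginzburg-Landau approximation approach}, arXiv:2011.00100.

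\bibitem{BHR} Z.~Brze\'zniak, E.~Hausenblas and P.~A.~Razafimandimby, \emph{A note on the stochastic Ericksen-Leslie equations for nematic liquid crystals}, Discrete Contin. Dyn. Syst. Ser. B \textbf{24} (2019), 5785--5802.

\bibitem{DKZ} G.~Da Prato, S.~Kwapie\'n and J.~Zabczyk, \emph{Regularity of solutions of linear stochastic equations in Hilbert spaces}, Stochastics \textbf{23} (1987), 1--23.

\bibitem{DPZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic equations in infinite dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{BHP} A.~De Bouard, A.~Hocquet and A.~Prohl, \emph{Existence, uniqueness and regularity for the stochastic Ericksen-Leslie equation}, Nonlinearity \textbf{34} (2021), 4057--4114. Numbering and comments in the text refer to the arXiv version of February 2019.

\bibitem{DW} H.~Du and C.~Wang, \emph{Global weak solutions to the stochastic Ericksen-Leslie equations in dimension two}, arXiv:2011.09355.

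\bibitem{FGHHW} Z.~Feng, J.~F.~Grotowski, M.-C.~Hong, C.~van der Heide and J.~Wu, \emph{Existence of strong solutions of the stochastic Ericksen-Leslie system with general Frank constants}, arXiv:2612.04344.

\bibitem{FK} H.~Fujita and T.~Kato, \emph{On the Navier-Stokes initial value problem. I}, Arch. Rational Mech. Anal. \textbf{16} (1964), 269--315.

\bibitem{Hoc} A.~Hocquet, \emph{Struwe-like solutions for the stochastic harmonic map flow}, J. Evol. Equ. \textbf{18} (2018), 1189--1228.

\bibitem{Hong} M.-C.~Hong, \emph{Global existence of solutions of the simplified Ericksen-Leslie system in dimension two}, Calc. Var. Partial Differential Equations \textbf{40} (2011), 15--36.

\bibitem{KL} H.~Koch and T.~Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012), 209--235.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, American Mathematical Society, 1968.

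\bibitem{LTX} J.~Li, E.~S.~Titi and Z.~Xin, \emph{On the uniqueness of weak solutions to the Ericksen-Leslie liquid crystal model in $\R^2$}, Math. Models Methods Appl. Sci. \textbf{26} (2016), 803--822.

\bibitem{LLW} F.~Lin, J.~Lin and C.~Wang, \emph{Liquid crystal flows in two dimensions}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 297--336.

\bibitem{PR} C.~Pr\'ev\^ot and M.~R\"ockner, \emph{A concise course on stochastic partial differential equations}, Lecture Notes in Mathematics 1905, Springer, 2007.

\bibitem{St} M.~Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. \textbf{60} (1985), 558--581.

\bibitem{Wa} C.~Wang, \emph{Well-posedness for the heat flow of harmonic maps and the liquid crystal flow with rough initial data}, Arch. Ration. Mech. Anal. \textbf{200} (2011), 1--19.

\end{thebibliography}

\end{document}
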